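# A short uniform proof of Michel's theorem on tower equivalence and the truncated Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel showed that Lusztig's truncated Fourier transform of a spetsial reflection group sends every class function to a tower equivalent one. He also showed that it sends the normalized characteristic function of the Coxeter class to the alternating sum of the exterior powers of the reflection representation. His proof of the second statement has four cases and uses a computer and explicit Schur elements. We replace it by one short argument from the same hypotheses, consisting of a sign, a dimension count and an invariant vector. For finite Coxeter groups we also prove the resulting identity of Chapuy and Douvropoulos without any Fourier transform.

## 1. The theorem

Let $W\subset \mathrm{GL}(V)$ be a finite complex reflection group of rank $n$, and put
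$$z_W=\sum_{s\text{ reflection of }W}(1-s)\in Z(\mathbb C W).$$
A *tower* is a maximal chain $1=W_0\subset\dots\subset W_n=W$ of parabolic subgroups. The elements $z_i=z_{W_i}$ commute. They generate the same unital algebra as the generalized Jucys–Murphy elements of [CD], which are the sums of the reflections in $W_i\setminus W_{i-1}$. We extend class functions linearly to $\mathbb CW$. Two of them are *tower equivalent*, written $\phi\equiv\phi'$, if they agree on this algebra for every tower.

Suppose $W$ is spetsial. Its spets has principal series unipotent characters $U_\chi$, for $\chi\in\operatorname{Irr}W$, and Deligne–Lusztig characters $R_w$, for $w\in W$. The *truncated Fourier transform* is the linear operator $f=f_W$ on class functions given by
$$f(\chi)(w)=\langle U_\chi,R_w\rangle .$$
If $W$ is also irreducible, let $h$ be its largest degree and $\zeta=e^{2\pi i/h}$. Let $c$ be a Coxeter element, that is, a $\zeta$-regular element of $W$.

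**Theorem** (Michel [Mi2]). *Let $W$ be spetsial.*

**(a)** *Every class function $\phi$ satisfies $f(\phi)\equiv\phi$.*

**(b)** *If $W$ is irreducible, then $f(\chi)(c)=(-1)^k$ for $\chi=\Lambda^kV$, and $f(\chi)(c)=0$ for every other irreducible $\chi$. Moreover*
$$f\Big(\sum_\chi\chi(c)\chi\Big)=\sum_{k=0}^n(-1)^k\Lambda^kV .$$

**(c)** *If $W$ is irreducible, then $\sum_\chi\chi(c^{-1})\chi\equiv\sum_k(-1)^k\Lambda^kV$.*

### Previous proofs

Chapuy and Douvropoulos [CD] proved (c) for all irreducible well-generated groups, using the classification and a computer. Michel deduced (c) for spetsial groups from (a) and (b).

Most of Michel's work is in (b), which amounts to evaluating the generic degrees at $\zeta$. He treats Weyl groups by [Mi1] and the primitive groups by computer. He treats $G(e,1,n)$ and $G(e,e,n)$ by the combinatorics of symbols and two computations of Schur elements, and he asks for a conceptual proof.

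For Weyl groups there is a uniform block-theoretic approach [BGK, Theorem 6.6]. The authors of [GLTW, §6] note the apparent lack of a uniform proof of that result for general Coxeter groups. Miller [Mil] extended the evaluation to all primitive $h$-th roots of unity, again case by case.

### What is new

Section 4 proves (b) for all irreducible spetsial groups at once, in three steps.

1. A generic degree has no zero on the unit circle strictly between $1$ and $\zeta$. This determines the sign of $f(\chi)(c)$.
2. With the signs known, (a) gives $\sum_\chi|f(\chi)(c)|\,\chi(1)=2^n$.
3. An invariant vector shows that $f(\Lambda^kV)(c)\ne0$ for all $k$. The exterior powers have total dimension $2^n$, so there is no room for any other character.

No case distinction, computer calculation, parametrization of characters or explicit Schur element of a nontrivial character is needed. The arguments for (a) and (c) are Michel's, shortened and given in full. Section 5, which the proof of the Theorem does not need, gives an elementary proof of (c) for real groups.

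Like Michel's, our proof takes the basic properties of spetses as given. They are listed in §2.3, and all of them are used in [Mi2]. They are theorems for Weyl groups and are part of the axiomatics of spetses in general. As Michel notes, not all the axioms have been verified for the imprimitive groups, and we do not change their status. Some of the standard background in Section 2 was itself established using the classification.

## 2. Background

### 2.1. Reflection groups

For a reflecting hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer, of order $e_H$. Put $z_H=\sum_{s\in W_H}(1-s)$, so that $z_W=\sum_Hz_H$. Let $\operatorname{cox}\chi$ be the scalar by which $z_W$ acts on the irreducible representation $\chi$.

An irreducible spetsial group is well generated, so the following standard facts apply [LT, Chapters 11–12], [Ka, §24-3].

* Its degrees satisfy $2\le d_1\le\dots\le d_{n-1}<d_n=h$, and $\sum_He_H=nh$.
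* The eigenvalues of $c$ are the $\zeta^{1-d_i}$. In particular $c$ fixes no nonzero vector.
* The representations $\Lambda^kV$, $0\le k\le n$, are irreducible and distinct.

**Lemma 1.** *Let $W$ be irreducible and well generated. Then $0\le\operatorname{cox}\chi\le nh$, and $\operatorname{cox}\chi=0$ only for $\chi=\mathbf 1$. Each $z_H$ acts on $\Lambda V$ as a derivation, and $\operatorname{cox}\Lambda^kV=kh$.*

*Proof.* In a unitary representation, $z_H/e_H$ is the orthogonal projection onto the complement of the $W_H$-invariants. This gives the first two assertions. On $V$ this projection has rank one, so taking traces gives $\operatorname{cox}V=h$.

For a reflection $s$, the operator $u=1-s$ has rank one on $V$. Hence the terms of $(1-u)v_1\wedge\dots\wedge(1-u)v_k$ that contain $u$ at least twice vanish. So $1-s\in\mathbb CW$ acts on $\Lambda V$ as a derivation. The same holds for $z_H$ and $z_W$, which gives $\operatorname{cox}\Lambda^kV=kh$. ∎

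The derivation property is the "Lie-like" property of Burman and Zvonkine, used in [CD].

### 2.2. Hecke algebras

Fix $x_0\in V^{\rm reg}=V\setminus\bigcup H$. An element $b$ of the braid group $B=\pi_1(V^{\rm reg}/W)$ is a homotopy class of paths from $x_0$ to $wx_0$, where $w$ is the image of $b$ in $W$. Let $\pi\in B$ be the loop $t\mapsto e^{2\pi it}x_0$. Let $\ell:B\to\mathbb Z$ be the homomorphism sending every braid reflection to $1$.

The spetsial Hecke algebra $\mathcal H$ is the quotient of $\mathbb C[q^{\pm1}]B$ by the relations
$$(\mathbf s-q)\prod_{j=1}^{e_H-1}\big(\mathbf s-e^{2\pi ij/e_H}\big)=0 \tag{1}$$
for the braid reflections $\mathbf s$ around each $H$. Throughout, we put $q^r=e^{2\pi ir\kappa}$ with **$\kappa$ real**. We use three standard facts.

**(H1) Characters** [Ma2], [GP, Chapter 7]. The algebra $\mathcal H$ is free of rank $|W|$, and is split semisimple over $\mathbb C(q^{1/m})$ for some $m$. Its irreducible characters $\chi_q$ take values in $\mathbb C[q^{\pm1/m}]$ and specialize to the $\chi\in\operatorname{Irr}W$ at $\kappa=0$.

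Consequently, an analytic family of representations of $B$ that satisfies (1) and affords $\chi$ at $\kappa=0$ has character $\chi_q$. This holds near $0$ by semisimplicity and continuity, and then for all $\kappa$ by analyticity.

**(H2) The canonical trace** ([BMM1, §2], now established for all $W$ in [CCPP]). The algebra $\mathcal H$ has a symmetrizing trace $\tau$ that specializes to the usual trace on $\mathbb CW$ and satisfies
$$\overline{\tau(b^{-1})}=\tau(b\pi)/\tau(\pi)\qquad(b\in B). \tag{2}$$
Here the usual inversion of the parameters is complex conjugation, because $\kappa$ is real.

By the theory of symmetric algebras [GP, §§7.2–7.3], we have $\tau=\sum_\chi\chi_q/S_\chi$. The Schur element $S_\chi$ lies in $\mathbb C[q^{\pm1/m}]$ and equals $|W|/\chi(1)$ at $\kappa=0$. For dual bases $(y)$ and $(y^\vee)$ of $\mathcal H$,
$$\sum_y\chi_q(y)\,\psi_q(y^\vee)=\delta_{\chi\psi}\,\chi(1)\,S_\chi . \tag{3}$$

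**(H3) Monodromy** [BMR, §4]. For a representation $E$ of $W$, the connection
$$\nabla=d-\kappa\sum_Hz_H\,\frac{d\alpha_H}{\alpha_H}$$
on $V^{\rm reg}\times E$ is flat and $W$-equivariant. Let $\mathcal P_b$ be parallel transport along a path $b$ from $x_0$ to $wx_0$. Then $M_E(b)=\mathcal P_b^{-1}w$ is a representation of $B$, and $b\mapsto q^{\ell(b)}M_E(b)$ satisfies (1).

To check the normalization, note that in rank one the flat sections are $\alpha_H^{\kappa z_H}v$. Thus $\mathcal P_{\mathbf s}$ is $1$ on the invariants and $q$ on their complement.

By (H1), if $E$ affords $\chi\in\operatorname{Irr}W$, then
$$\chi_q(b)=q^{\ell(b)}\operatorname{tr}M_E(b). \tag{4}$$

### 2.3. Spetses

Parabolic subgroups of spetsial groups are spetsial. The unipotent characters are orthonormal, and their degrees are polynomials in $q$. The generic degree $D_\chi=\operatorname{Deg}U_\chi$ satisfies $D_{\mathbf 1}=1$ and
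$$D_\chi S_\chi=P:=\prod_i\frac{q^{d_i}-1}{q-1}. \tag{5}$$
Let $a_\chi$ and $A_\chi$ be the valuation and the degree of $D_\chi$. We use the following properties.

**(S1) Harish-Chandra theory** [BMM2, Chapter 4], [Ma1, §4]. Let $W'$ be parabolic, and let $R$ be Harish-Chandra induction from the corresponding split Levi. Then $R(R^{W'}_w)=R^W_w$ for $w\in W'$, and the adjoint of $R$ sends $U_\chi$ to $U_{\operatorname{Res}\chi}$. By adjunction,
$$\operatorname{Res}_{W'}\circ f_W=f_{W'}\circ\operatorname{Res}_{W'} .$$
For the trivial group, $f$ is the identity.

**(S2) Families** [Ma1, §5], [MR, Lemme 2.8]. Write $f(\chi)=\sum_\psi f_{\chi\psi}\psi$. The matrix $(f_{\chi\psi})$ is symmetric and is block diagonal with respect to families. The function $a_\chi+A_\chi$ is constant on families.

**(S3) The $\zeta$-series** [BMM2, 4.31]. Let $W$ be irreducible. Then $R_c=\sum_\rho\varepsilon_\rho\rho$ with $\varepsilon_\rho=\pm1$, where $\rho$ runs over the unipotent characters whose degree does not vanish at $\zeta$. For these,
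$$\operatorname{Deg}\rho=\varepsilon_\rho\operatorname{Deg}(R_c)/s_\rho .$$
The $s_\rho$ are the Schur elements of a Hecke algebra that specializes at $q=\zeta$ to the group algebra of the cyclic group $C_W(c)$. In particular $s_\rho(\zeta)=h$.

## 3. Proof of (a)

The next lemma is a known symmetry of generic degrees; compare [BMM1] and [Mi2]. We give a direct proof.

**Lemma 2.** *The function $q^{-(\operatorname{cox}\chi)/2}D_\chi(q)$ of $\kappa$ is real-valued, and $a_\chi+A_\chi=\operatorname{cox}\chi$.*

*Proof.* The roots of (1) have modulus one, so the conjugate dual of a representation satisfying (1) again satisfies (1). By (H1), $\overline{\chi_q(b^{-1})}=\chi_q(b)$.

Along $\pi$ the connection is $d-2\pi i\kappa z_W\,dt$. So $\pi$ acts in $\chi_q$ by the scalar $q^{\ell(\pi)-\operatorname{cox}\chi}$. Comparing the coefficients of $\chi_q$ in (2), for $\kappa$ near $0$, gives
$$S_\chi/\overline{S_\chi}=q^{\ell(\pi)-\operatorname{cox}\chi}/\tau(\pi).$$
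Since $D_\chi=S_{\mathbf 1}/S_\chi$, we get $D_\chi=q^{\operatorname{cox}\chi}\,\overline{D_\chi}$. This extends to all real $\kappa$ by analyticity and proves the first assertion. Comparing the highest powers of $q$ proves the second. ∎

Define an operator $Z_W$ on class functions by $(Z_W\phi)(x)=\phi(z_Wx)$. Then $Z_W\chi=(\operatorname{cox}\chi)\chi$ for irreducible $\chi$. By Lemma 2 and (S2), $f_W$ commutes with $Z_W$, and likewise for every parabolic subgroup.

The algebra of a tower is spanned by the monomials $z_n^{k_n}\cdots z_1^{k_1}$, and
$$\phi(z_n^{k_n}\cdots z_1^{k_1})=\big(\operatorname{Res}_{W_0}Z_{W_1}^{k_1}\operatorname{Res}_{W_1}\cdots\operatorname{Res}_{W_{n-1}}Z_{W_n}^{k_n}\,\phi\big)(1).$$
Replace $\phi$ by $f(\phi)$. By (S1) and the previous paragraph, $f$ moves past every operator on the right. It arrives at $W_0=1$, where it is the identity. This proves (a). ∎

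## 4. Proof of (b) and (c)

Let $W$ be irreducible. Put $\gamma=\sum_\chi\chi(c)\chi$ and $m_\chi=f(\chi)(c)\in\mathbb Z$. The symmetry in (S2) gives
$$f(\gamma)=\sum_\chi m_\chi\,\chi. \tag{6}$$

The operator $f$ preserves $\ker Z_W=\mathbb C\mathbf 1$, and by (a) it preserves values at $1$. So $f(\mathbf 1)=\mathbf 1$ and $m_{\mathbf 1}=1$.

By (S3), $D_\chi(\zeta)=Km_\chi$ with $K=\operatorname{Deg}(R_c)(\zeta)/h$ independent of $\chi$. Taking $\chi=\mathbf 1$ gives $K=1$, so
$$m_\chi=D_\chi(\zeta). \tag{7}$$

**Step 1: the sign.** *If $m_\chi\neq0$, then $\operatorname{cox}\chi=kh$ for an integer $k$ with $0\le k\le n$, and $m_\chi$ has sign $(-1)^k$.*

Since all $d_i\le h$, the polynomial $P$ does not vanish for $0\le\kappa<1/h$. By (5), neither does $D_\chi$. The real function $q^{-(\operatorname{cox}\chi)/2}D_\chi(q)$ equals $\chi(1)>0$ at $\kappa=0$, so it is nonnegative at $\kappa=1/h$. By (7), this says that
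$$e^{-\pi i(\operatorname{cox}\chi)/h}\,m_\chi\in\mathbb R_{\ge0}.$$
As $m_\chi$ is real and nonzero, $k=(\operatorname{cox}\chi)/h$ is an integer and $(-1)^km_\chi>0$. Lemma 1 gives $0\le k\le n$.

**Step 2: the count.** *The number $N_k=\sum_{\operatorname{cox}\chi=kh}|m_\chi|\,\chi(1)$ equals $\binom nk$.*

By column orthogonality, $\gamma$ is supported on the class of $c^{-1}$, whose elements fix no nonzero vector. A product of fewer than $n$ reflections does fix a nonzero vector. Hence $\gamma(z_W^j)=0$ for $0\le j<n$. By (a), (6) and Step 1,
$$0=f(\gamma)(z_W^j)=\sum_{k=0}^n(-1)^kN_k\,(kh)^j\qquad(0\le j<n).$$
So the polynomial $\sum_kN_k(-t)^k$ vanishes to order $n$ at $t=1$. It has degree at most $n$ and constant term $N_0=1$. Therefore it equals $(1-t)^n$.

**Step 3: the invariant vector.** *We have $m_{\Lambda^kV}\ne0$ for $0\le k\le n$.*

Take $\kappa=1/h$ and $E=V$, and consider the section $F(x)=x$. The operator $z_H$ vanishes on $H$, so $\alpha_H(v)\,z_Hx=\alpha_H(x)\,z_Hv$ for all $x,v\in V$. Thus
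$$\nabla_vF(x)=v-\frac1h\sum_H\frac{\alpha_H(v)}{\alpha_H(x)}\,z_Hx=v-\frac1h\,z_Wv=0 .$$
Parallel transport along a path from $x_0$ to $wx_0$ therefore sends the vector $x_0$ to $wx_0$. In other words, $M_V(b)$ fixes $x_0\neq0$ for every $b\in B$.

The $z_H$ act on $\Lambda V$ as derivations, so $M_{\Lambda^jV}=\Lambda^jM_V$. By (4), at $\kappa=1/h$,
$$\sum_j(-1)^j(\Lambda^jV)_q(b)=q^{\ell(b)}\det\big(1-M_V(b)\big)=0\qquad(b\in B).$$
By linearity this relation holds on all of the specialized algebra. Pairing it with $(\Lambda^kV)_q$ as in (3) gives $S_{\Lambda^kV}=0$ at $\kappa=1/h$.

But $P=D_{\Lambda^kV}S_{\Lambda^kV}$ has only a simple zero there, because exactly one degree equals $h$. Hence $D_{\Lambda^kV}(\zeta)\neq0$, and (7) gives the claim.

**Conclusion.** By Lemma 1 and Step 3, the character $\Lambda^kV$ alone contributes at least $\binom nk$ to $N_k$. By Step 2, $|m_{\Lambda^kV}|=1$ and no other character contributes. By Step 1, $m_{\Lambda^kV}=(-1)^k$ and all other $m_\chi$ vanish. Together with (6), this proves (b).

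The anti-automorphism $w\mapsto w^{-1}$ of $\mathbb CW$ fixes each $z_i$. It therefore fixes pointwise the commutative algebra they generate. Using this, then (a), then (b), we obtain
$$\sum_\chi\chi(c^{-1})\chi\equiv\gamma\equiv f(\gamma)=\sum_k(-1)^k\Lambda^kV .$$
This proves (c). ∎

*Credit.* Determining a polynomial by its order of vanishing at $1$, as in Step 2, is the idea of Douvropoulos's proof of the Chapuy–Stump formula [Do]. The relation in Step 3 is the monodromy counterpart of the Koszul resolution of the one-dimensional module of the rational Cherednik algebra at parameter $1/h$ [BEG].

## 5. Complement: real groups without the Fourier transform

For real groups, (c) needs neither spetses nor Schur elements nor monodromy.

Let $(W,S)$ be a finite Coxeter system, possibly reducible, with $\dim V=|S|$. Let $c$ be the product of the simple reflections in some order. For $t>0$, let $\mathcal H_t$ be the Iwahori–Hecke algebra normalized by $T_s^2=(1-t)T_s+t$, with irreducible characters $\chi_t$. The value $\chi_t(T_c)$ does not depend on the order, since any two orders are related by commutations and cyclic shifts. Define class functions
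$$\Gamma_W=\sum_\chi\chi_t(T_c)\,\chi,\qquad \Delta_W(w)=\det(1-tw).$$

**Proposition.** *For all $t>0$ we have $\Gamma_W\equiv\Delta_W$.*

At $t=1$ this gives (c), since the characters of $W$ are real.

*Proof.* We show that both $\Phi=\Gamma$ and $\Phi=\Delta$ have the following properties.

1. $\Phi_{W'\times W''}=\Phi_{W'}\otimes\Phi_{W''}$, and $\Phi=1$ for the trivial group.
2. $Z_W\Phi_W=h\,t\,\partial_t\Phi_W$ if $W$ is irreducible.
3. $\operatorname{Res}_{W_J}\Phi_W=(1-t)^{|S|-|J|}\Phi_{W_J}$ for $J\subset S$.

These properties determine $\Phi_W(z_n^{k_n}\cdots z_1^{k_1})$ by induction on the rank. If $W$ is reducible, the tower projects to towers of the two factors, with repetitions. We then write $z_i=z_i'+z_i''$, expand, and use property 1. If $W$ is irreducible, we conjugate so that $W_{n-1}=W_J$, remove $z_n$ by property 2, and apply property 3.

For $\Delta_W=\sum_k(-t)^k\Lambda^kV$, properties 1 and 3 are clear, and property 2 is Lemma 1. For $\Gamma$, property 1 is clear.

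*Property 2 for $\Gamma$.* This is Springer's argument [GP, §9.2]. The element $T_c^h=T_{w_0}^2$ is central. Its determinant in $\chi_t$ is $t^{\chi(z_W)}$, so by continuity from $t=1$ it acts by $t^{\operatorname{cox}\chi}$. The eigenvalues of $t^{-(\operatorname{cox}\chi)/h}T_c$ are then $h$-th roots of unity, hence independent of $t$. Thus $\chi_t(T_c)=\chi(c)\,t^{(\operatorname{cox}\chi)/h}$, which gives property 2.

*Property 3 for $\Gamma$.* Let $\psi\in\operatorname{Irr}W_J$, and let $L$ afford $\psi_t$. By Frobenius reciprocity [GP, §9.1], the coefficient of $\psi$ in $\operatorname{Res}_{W_J}\Gamma_W$ is the trace of $T_c$ on the induced module $\bigoplus_dT_d\otimes L$. Here $d$ runs over the minimal representatives of $W/W_J$.

Choose a dominant vector $\omega$ with stabilizer $W_J$, and label the summand $T_d\otimes L$ by $d\omega$. Write $\alpha_s$ for the simple roots. Deodhar's lemma [GP, 2.1.2] gives
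$$T_sT_d=\begin{cases}T_{sd}&\text{if }(\alpha_s,d\omega)>0,\\ (1-t)T_d+tT_{sd}&\text{if }(\alpha_s,d\omega)<0,\\ T_dT_{s'},\ \text{ with } s'=d^{-1}sd\in J,&\text{if }(\alpha_s,d\omega)=0.\end{cases}$$
Each term either keeps the label or changes it by a nonzero multiple of $\alpha_s$. Each $s$ occurs once in $c$, and the simple roots are linearly independent. So a term contributes to the trace only if the label never moves.

This excludes the first case for every $s$. Hence only one summand contributes, the one with $d\omega$ antidominant. The stabilizer $dW_Jd^{-1}$ of this vector is generated by $|J|$ simple reflections, and $s\mapsto s'$ maps them bijectively onto $J$. Each remaining simple reflection contributes a factor $1-t$. The trace is therefore $(1-t)^{|S|-|J|}\psi_t(T_{c'})$, where $c'$ is the product of the elements of $J$ in some order. This is property 3. ∎

Property 3 is a Hecke algebra analogue of Lusztig's formula for the Harish-Chandra restriction of the cohomology of Coxeter varieties [Lu].

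## References

[BEG] Yu. Berest, P. Etingof, V. Ginzburg, *Finite-dimensional representations of rational Cherednik algebras*, Int. Math. Res. Not. (2003), 1053–1088.

[BGK] F. Bleher, M. Geck, W. Kimmerle, *Automorphisms of generic Iwahori–Hecke algebras and integral group rings of finite Coxeter groups*, J. Algebra 197 (1997), 615–655.

[BMM1] M. Broué, G. Malle, J. Michel, *Towards spetses I*, Transform. Groups 4 (1999), 157–218.

[BMM2] M. Broué, G. Malle, J. Michel, *Split spetses for primitive reflection groups*, Astérisque 359 (2014).

[BMR] M. Broué, G. Malle, R. Rouquier, *Complex reflection groups, braid groups, Hecke algebras*, J. Reine Angew. Math. 500 (1998), 127–190.

[CCPP] E. Chavli, M. Chlouveraki, G. Pfeiffer, K. Psaromiligkos, *The BMM symmetrising trace conjecture holds for all complex reflection groups*, arXiv:2611.21912.

[CD] G. Chapuy, T. Douvropoulos, *Coxeter factorizations with generalized Jucys–Murphy weights and matrix-tree theorems for reflection groups*, Proc. Lond. Math. Soc. 126 (2023), 129–191.

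[Do] T. Douvropoulos, *On enumerating factorizations in reflection groups*, Algebr. Comb. 6 (2023).

[GLTW] P. Galashin, T. Lam, M.-T. Trinh, N. Williams, *Rational noncrossing Coxeter–Catalan combinatorics*, arXiv:2208.00121.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[Ka] R. Kane, *Reflection Groups and Invariant Theory*, Springer, 2001.

[LT] G. Lehrer, D. Taylor, *Unitary Reflection Groups*, Cambridge University Press, 2009.

[Lu] G. Lusztig, *Coxeter orbits and eigenspaces of Frobenius*, Invent. Math. 38 (1976), 101–159.

[Ma1] G. Malle, *Spetses*, Doc. Math., Extra Vol. ICM II (1998), 87–96.

[Ma2] G. Malle, *On the rationality and fake degrees of characters of cyclotomic algebras*, J. Math. Sci. Univ. Tokyo 6 (1999), 647–677.

[MR] G. Malle, R. Rouquier, *Familles de caractères de groupes de réflexions complexes*, Represent. Theory 7 (2003), 610–640.

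[Mi1] J. Michel, *Deligne–Lusztig theoretic derivation for Weyl groups of the number of reflection factorizations of a Coxeter element*, Proc. Amer. Math. Soc. 144 (2016), 937–941.

[Mi2] J. Michel, *Tower equivalence and Lusztig's truncated Fourier transform*, arXiv:2207.08462.

[Mil] W. Miller, *Rational Catalan numbers for complex reflection groups*, arXiv:2310.12354.
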